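\documentclass[10pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Fb}{\overline{F}}
\newcommand{\Gb}{\overline{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle_\delta}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Exact Sampling of Barrier-Crossing Events with the Blanchet--Glynn Measure: Beyond the $3/2$ Dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask when the Blanchet--Glynn change of measure yields exact samples of a heavy-tailed random walk conditioned to cross a barrier. For regularly varying steps with index $\alpha\in(1,2)\setminus\{3/2\}$, a smooth density and a negligible left tail, Dieker and Lagos showed that its likelihood ratio can be made at most one precisely when $\alpha<3/2$. We give criteria for every $\alpha>1$, including $\alpha=3/2$, and for every left tail. We also show that the likelihood ratio is unbounded for \emph{every} step distribution whose positive part has infinite variance and tail $o(t^{-3/2})$. For $\alpha\in(1,2)$ the threshold is the curve $\rho+2\cos(\pi\alpha)=0$, where $\rho$ compares the two tails. With finite variance the answer is the sign of an explicit second-moment expression.
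\end{abstract}

\section{Introduction}

Long delays in a queue and the ruin of an insurer are both described by a random walk with negative drift that crosses a high barrier. To sample such a path without bias, one can draw it from a proposal measure that favors crossing and then apply a rejection step. This requires a bounded likelihood ratio. For heavy-tailed steps, the natural proposal is that of Blanchet and Glynn~\cite{BG}.

Dieker and Lagos~\cite{DL} call a proposal \emph{direct} if its likelihood ratio on crossing paths is at most one. They assume that the right tail is regularly varying with index $\alpha$, that there is a regularly varying density, and that the left tail is negligible. Their Theorem~1 states that the Blanchet--Glynn measure is direct if $1<\alpha<3/2$ and is not direct if $3/2<\alpha<2$. It does not cover $\alpha=3/2$ or $\alpha\ge2$.

\paragraph{Main contributions.}
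We treat the whole range of $\alpha$, with no restriction on the left tail. The table summarizes the outcome for smooth regularly varying tails. The constants $\rho$, $\kappa$ and $\kappa^*$ are explicit and are defined in Section~\ref{sec:main}.
\begin{center}
\begin{tabular}{lll}
tail index & direct if & unbounded likelihood ratio if\\ \hline
$1<\alpha<3/2$ & $\rho<-2\cos(\pi\alpha)$ & $\rho>-2\cos(\pi\alpha)$\\
$\alpha=3/2$ & $\kappa^*<0$ & $\kappa^*>0$\\
$3/2<\alpha<2$ & never & always\\
$\alpha\ge2$ & $\kappa<0$ & $\kappa>0$
\end{tabular}
\end{center}
Three features go beyond filling in the range.

First, the right-hand column needs no smoothness, and its last two rows do not need regular variation. For instance, $\EE(X^+)^{3/2}<\infty=\EE(X^+)^2$ forces an unbounded likelihood ratio, with no further assumption on the step $X$.

Second, the middle column does need local regularity. For $\alpha<3/2$ we replace the density assumption by a H\"older condition and show that its exponent is sharp.

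Third, directness is not confined to $\alpha<3/2$. Both outcomes occur at $\alpha=3/2$. For the measure as defined in~\cite{DL}, both also occur for every $\alpha>2$, so the unrestricted equivalence announced in the abstract of~\cite{DL} is false. For the slightly different original definition in~\cite{BG}, the failure does extend to all $\alpha>3/2$ for nonarithmetic steps.

We do not decide the cases of equality in our criteria. When $\kappa$ or $\kappa^*$ is finite, we also leave out arithmetic distributions.

\paragraph{Related literature.}
We follow~\cite{DL} in reducing the problem to the sign of a difference of two tails, and in lengthening paths to inflate the likelihood ratio. Our Lemma~\ref{lem:dec} is a rearrangement of their Lemma~1. The main new steps are an averaged form of the reduction that is valid for all step distributions, and a Laplace transform argument that exploits it.

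Second-order expansions of convolution tails are classical. The one-sided constant in Lemma~\ref{lem:rv}, and the fact that it vanishes at one index, go back to Omey and Willekens~\cite{OW}; see also Geluk~\cite{Ge}. Doney~\cite{Do} meets the same exceptional index $3/2$ in the renewal theorem. Expansions under moment and smoothness assumptions are developed in~\cite{BM}. A different exact sampler for heavy tails is due to Blanchet and Wallwater~\cite{BW}.

\paragraph{Outline.}
Section~\ref{sec:prelim} sets up the problem and Section~\ref{sec:main} states the results. Section~\ref{sec:comp} discusses the origin of the threshold and a way around it. Section~\ref{sec:proof} proves the theorems, and the appendices prove the propositions.

\paragraph{Notation.}
We write $F(t)=\PP(X\le t)$, $\Fb=1-F$, $\Fb_I(t)=\int_t^\infty\Fb(s)\dd s$ and $x^\pm=\max\{\pm x,0\}$. Integrals $\int_z^0$ are oriented. The letter $K$ denotes a positive constant that may change between occurrences. We call $X$ \emph{arithmetic} if it is concentrated on $h\mathbb{Z}$ for some $h>0$, and \emph{long-tailed} if $\Fb(t+1)\sim\Fb(t)$. Standard facts on regular variation (uniform convergence, Potter's bounds, and Karamata's theorems for integrals and Laplace transforms) are taken from~\cite[Chapter~1]{BGT}.

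\section{Preliminaries}\label{sec:prelim}

\paragraph{General setting.}
Let $S_0=0$, and let $S_n$ be a sum of $n$ independent copies of an integrable variable $X$. Throughout, $\mu:=-\EE X>0$ and $\Fb(t)>0$ for all $t$. For $b\ge0$ put $\tau_b=\inf\{n:S_n>b\}$.

\subsection{The Blanchet--Glynn change of measure}

Let $z_0$ solve $\Fb_I(z_0)=\mu$. Let $Z$ be independent of $X$, with tail
\[
\Gb(t)=\PP(Z>t)=\begin{cases}1,&t<z,\\ \Fb_I(t)/\mu,&t\ge z.\end{cases}
\]
Dieker and Lagos take $z=z_0$. Blanchet and Glynn take $z=z_0^+$, which makes $Z$ nonnegative. \emph{All our theorems and proofs apply to both conventions.}

Given $b\ge0$ and $c\in\R$, the measure $\QQ^{b,c}$ is the law of the Markov chain with kernel
\[
\mathsf{Q}^{b,c}(y,\mathrm{d}x)=\PP(y+X\in\mathrm{d}x)\,\frac{\Gb(b+c-x)}{\PP(X+Z>b+c-y)}.
\]
It is equivalent to $\PP$ on paths of any fixed finite length. Define
\[
D(t)=\PP(X+Z>t)-\PP(Z>t),\qquad \lambda(t)=\log\bigl(1+D(t)/\Gb(t)\bigr),\qquad T_n=b+c-S_n.
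\]
On $\{\tau_b<\infty\}$, the likelihood ratio $\mathrm{d}\PP/\mathrm{d}\QQ^{b,c}$ of the path up to $\tau_b$ is
\begin{equation}\label{eq:LR}
\Lambda=\frac{\Gb(T_0)}{\Gb(T_{\tau_b})}\exp\Bigl(\sum_{n<\tau_b}\lambda(T_n)\Bigr).
\end{equation}
We have $T_n\ge c$ for $n<\tau_b$ and $T_{\tau_b}<c$. In particular, the first factor lies in $[\Gb(b+c),1]$.

\subsection{Direct and unbounded proposals}

\begin{definition}
The Blanchet--Glynn measure is \emph{direct} if, for all sufficiently large $c$ and all $b\ge0$, we have $\Lambda<1$ a.s.\ on $\{\tau_b<\infty\}$. It is \emph{unbounded} if, for all $c\in\R$ and all $b\ge0$, the essential supremum of $\Lambda$ on $\{\tau_b<\infty\}$ is infinite.
\end{definition}

In the first case $\QQ^{b,c}$ is a direct proposal in the sense of~\cite{DL}, and accepting a crossing path with probability $\Lambda$ gives an exact sample. The second case rules out much more than directness. Suppose a procedure inspects $n^*$ independent proposals, where $n^*$ is a stopping time, and returns one of them as an exact sample. Wald's identity gives $\PP(\,\cdot\mid\tau_b<\infty)\le\EE n^*\cdot\QQ^{b,c}(\cdot)$, so $\EE n^*=\infty$.

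\section{Main result: criteria for being a direct proposal}\label{sec:main}

\paragraph{Assumptions.}
Each result says which of the following it uses. The local conditions (H2)--(H4) are not needed for part~(i) of any theorem.
\begin{itemize}
\item[(H1)] $\Fb$ is regularly varying with index $-\alpha$, where $\alpha>1$.
\item[(H2)] For some $\gamma\in(\alpha-1,1]$, we have $\PP(t<X\le t+s)\le K(s/t)^\gamma\Fb(t)$ for all large $t$ and $1\le s\le t$.
\item[(H3)] There is a regularly varying function $q$ of negative index, with $\liminf_{t\to\infty}tq(t)>0$, such that $\PP(t<X\le t+s)\sim sq(t)\Fb(t)$ for each $s>0$. Moreover,
\[
\int_0^\infty s\Fb(s)\sup_{t\ge2s}\frac{\Fb(t-s)}{\Fb(t)}\dd s<\infty.
\]
\item[(H4)] $L(t):=t^{3/2}\Fb(t)$ is convex or concave on some half-line.
\end{itemize}
A regularly varying density gives (H2) when $\alpha<2$. It gives (H3), with $q(t)=\alpha/t$, when $\EE(X^+)^2<\infty$. Shifted lognormal and heavy-tailed Weibull laws also satisfy (H3): take $q$ to be the hazard rate, and note that the supremum equals $\Fb(s)/\Fb(2s)$ for large $s$.

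\paragraph{Main result.}
The result has three parts. The first does not involve regular variation.

\begin{theorem}[Tails lighter than $t^{-3/2}$]\label{th:light}
Suppose that $\Fb(t)=o(t^{-3/2})$, and put
\[
\kappa=\EE X^2+2\mu\,\EE Z\in(-\infty,\infty].
\]
\begin{enumerate}
\item If $\EE(X^+)^2=\infty$, the measure is unbounded.
\item Let $X$ be long-tailed. If $\kappa=\infty$, or if $\kappa>0$ and $X$ is nonarithmetic, the measure is unbounded.
\item If $\kappa<0$ and (H3) holds, the measure is direct.
\end{enumerate}
\end{theorem}

With the convention $z=z_0^+$ we always have $\kappa>0$. With $z=z_0$, both signs occur. Indeed, if $X\ge-2\mu$ a.s., then $z_0=-2\mu$ and $2\mu\EE Z=\EE X^2-4\mu^2$, so that
\[
\kappa=2(\operatorname{Var}X-\mu^2).
\]
Hence $X=Y-a$ gives a direct measure for all large $a$ whenever $Y$ is Pareto with index $\alpha>2$, lognormal, or heavy-tailed Weibull. For a concrete case, let $\PP(Y>y)=y^{-3}$ for $y\ge1$. Then $X=Y-3$ has $\kappa=-3$ and is direct, while $X=Y-2$ has $\kappa=1$ and is unbounded.

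For heavier right tails, the left tail competes with the right one. Under (H1) with $\alpha<2$, put
\[
k(x)=1-(1+x)^{-\alpha},\qquad J(t)=\int_0^\infty F(-s)k(s/t)\dd s,\qquad \beta=\int_0^\infty x^{-\alpha}k(x)\dd x,
\]
and
\[
\rho=\limsup_{t\to\infty}\frac{J(t)}{\beta\,t\Fb(t)}\in[0,\infty].
\]
If $F(-t)/\Fb(t)$ has a limit, then $\rho$ equals that limit, by Potter's bounds.

\begin{theorem}[Two-sided tails]\label{th:rho}
Suppose that (H1) holds with $\alpha\in(1,2)$.
\begin{enumerate}
\item If $\rho+2\cos(\pi\alpha)>0$, the measure is unbounded.
\item If $\rho+2\cos(\pi\alpha)<0$ and (H2) holds, the measure is direct.
\end{enumerate}
\end{theorem}

The left-tail assumption of~\cite{DL} implies $F(-t)=o(\Fb(t))$, so their theorem is contained in the case $\rho=0$. For a limiting tail ratio $\rho<2$, the threshold is $\alpha=1+\pi^{-1}\arccos(\rho/2)$. It equals $4/3$ when the two tails are equally heavy.

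We turn to $\alpha=3/2$. Define
\[
N(t)=\int_0^ts\Fb(s)\dd s-2t^2\Fb(t)=-2\int_{(0,t]}\sqrt y\dd L(y),\qquad \nu=\liminf_{t\to\infty}N(t),
\]
and
\[
\kappa^*=\EE(X^-)^2+2\int_z^0s\Fb(s)\dd s+4\nu.
\]
For steps of finite variance this formula returns $\kappa$, so $\kappa^*$ is a renormalized version of $\kappa$. It is undefined when $\EE(X^-)^2=\infty$ and $\nu=-\infty$. To cover that case as well, put
\[
\omega(x)=\frac2{\sqrt x}\Bigl(1+\frac{2x-1}{\sqrt{1-x}}\one_{\{x<1\}}\Bigr),\qquad M(t)=\frac2{\sqrt t}\int_{(0,\infty)}\omega(y/t)\dd L(y).
\]

\begin{theorem}[The critical index]\label{th:crit}
Suppose that (H1) holds with $\alpha=3/2$.
\begin{enumerate}
\item If $\kappa^*=\infty$, or if $\kappa^*>0$ and $X$ is nonarithmetic, the measure is unbounded.
\item If $\kappa^*<0$ and (H4) holds, the measure is direct.
\item If $\nu=-\infty$ and (H4) holds, the measure is direct when $\limsup_{t\to\infty}J(t)/M(t)<1$ and unbounded when this upper limit exceeds $1$.
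\end{enumerate}
\end{theorem}

For example, let $\EE(X^-)^2<\infty$ and $\Fb(t)=t^{-3/2}(\log t)^p$ for large $t$. The measure is direct if $p>0$ and unbounded if $p<0$. If $p=0$, then $\kappa^*$ is finite.

\paragraph{Proof elements.}
All three theorems rest on the next result, which is proved in Appendix~\ref{app:red}. Its first part is essentially Proposition~1(i) of~\cite{DL}. Their converse assumes that $0$ lies in the support of $X$; ours has no such condition.

\begin{proposition}\label{pr:red}
\begin{enumerate}
\item If $D(t)<0$ for all large $t$, the measure is direct.
\item Suppose that the measure is not unbounded. Then there are constants $\ell,d>0$ such that, for all large $t$, the function $D$ takes a nonpositive value in $[t,t+2\ell]$, and
\[
\int_t^\infty D(r)^+\dd r\le K\Fb(t-d).
\]
\item If in (ii) $X$ is also long-tailed and nonarithmetic, then $\limsup_{t\to\infty}\Fb(t)^{-1}\int_t^\infty D(r)\dd r\le0$.
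\end{enumerate}
\end{proposition}

Local regularity cannot be removed from the positive statements. The following result also shows that the bound $\alpha-1$ on the exponent in (H2) cannot be lowered.

\begin{proposition}\label{pr:sharp}
Let $X$ have, on a half-line, a regularly varying density of index $-\alpha-1$, where $\alpha>1$. Let $0<\gamma<\min\{1,\alpha-1\}$. There is a step distribution with the same left tail and an asymptotically equal right tail that satisfies the inequality in (H2) with exponent $\gamma$, and for which the measure is unbounded.
\end{proposition}

\paragraph{Hitting time analysis.}
Under their assumptions and for large $c$, Dieker and Lagos show that $\EE^{\QQ^{b,c}}\tau_b$ is infinite if $\alpha<3/2$ and is $O(b)$ if $\alpha>2$~\cite[Proposition~2]{DL}. They raise the question of when the growth is linear. In their setting, the next result shows that this happens only for $\alpha>2$.

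\begin{proposition}\label{pr:hit}
Assume (H1) and fix $c\in\R$. If $\alpha<2$, then $\EE^{\QQ^{b,c}}\tau_b=\infty$ for all $b\ge0$. If $\alpha=2$, then $b^{-1}\EE^{\QQ^{b,c}}\tau_b\to\infty$ as $b\to\infty$.
\end{proposition}

Propositions~\ref{pr:sharp} and~\ref{pr:hit} are proved in Appendix~\ref{app:rest}.

\section{The threshold: a comparison}\label{sec:comp}

\paragraph{Origin.}
The index $3/2$ also appears in importance sampling~\cite{BL,MJB}, where it comes from requiring both a controlled second moment and a finite expected running time. The mechanism here is different. The right tail contributes to the Laplace transform of $D$ a perfect square of order roughly $s^{2\alpha-2}$, and the sign of $D$ depends on whether this is larger or smaller than $s$. The left tail makes a nonnegative contribution to $D$, which is why it can only lower the threshold.

\paragraph{Removing the obstruction.}
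The failure depends on using the exact constant $1/\mu$ in $\Gb$. Suppose that $F$ is in the class $\mathcal S^*$, that is, $\int_0^t\Fb(s)\Fb(t-s)\dd s\sim2\EE X^+\,\Fb(t)$. Fix $\epsilon\in(0,1)$, and put $W(t)=1$ for $t<0$ and $W(t)=\min\{1,\Fb_I(t)/((1-\epsilon)\mu)\}$ for $t\ge0$. Denisov and Wachtel~\cite[Theorem~1]{DW} prove that there is $r_1>0$ with
\begin{equation}\label{eq:DW}
\EE W(t-X)\le W(t)\qquad\text{for all }t\ge r_1.
\end{equation}
Their inequality leads quickly to an exact sampler. Put $V_1(t)=\min\{1,W(t+r_1)/W(r_1)\}$, choose $r_2\ge0$ with $V_1(r_2)\le W(r_1)$, and let $V(t)=\min\{V_1(t),W(t-r_2)\}$.

\begin{proposition}\label{pr:fix}
For $F\in\mathcal S^*$, the kernel $\PP(y+X\in\mathrm{d}x)V(b-x)/V(b-y)$ has mass at most one for $y\le b$. Run it from $0$ until it crosses $b$ or is killed. This takes finitely many steps a.s., and a path that crosses is an exact sample from $\PP(\,\cdot\mid\tau_b<\infty)$. The probability of crossing tends to $1-\epsilon$ as $b\to\infty$.
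\end{proposition}

The proof is in Appendix~\ref{app:rest}.

\section{Proof of Theorems~\ref{th:light}--\ref{th:crit}}\label{sec:proof}

Lemma~\ref{lem:dec} splits $D$ into three terms. Lemma~\ref{lem:int} studies their tail integrals for general $F$. Lemmas~\ref{lem:rv} and~\ref{lem:crit} give finer asymptotics under regular variation. The theorems then follow from Proposition~\ref{pr:red}.

Write $m=\EE X^+$ and
\begin{align*}
A(t)&=\int_0^t\Fb(s)\Fb(t-s)\dd s-2m\Fb(t),\\
B(t)&=\int_0^\infty F(-s)\bigl[\Fb(t)-\Fb(t+s)\bigr]\dd s\ \ge0,\\
C(t)&=\int_z^0\Fb(s)\bigl[\Fb(t-s)-\Fb(t)\bigr]\dd s.
\end{align*}
By symmetry of the convolution,
\begin{equation}\label{eq:A}
A(t)=2\int_0^{t/2}\Fb(s)\bigl[\Fb(t-s)-\Fb(t)\bigr]\dd s-2\Fb(t)\Fb_I(t/2).
\end{equation}
Since $\mu\EE Z=\int_z^\infty s\Fb(s)\dd s$ in both conventions, we also have
\begin{equation}\label{eq:kappa}
\frac\kappa2=2\int_0^\infty s\Fb(s)\dd s+\int_0^\infty sF(-s)\dd s+\int_z^0s\Fb(s)\dd s.
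\end{equation}

\begin{lemma}\label{lem:dec}
For $t>|z|$ we have $\mu D(t)=A(t)+B(t)+C(t)$.
\end{lemma}

\begin{proof}
The variable $Z$ has density $\Fb/\mu$ on $(z,\infty)$ and mass $1-\Fb_I(z)/\mu$ at $z$. This mass vanishes unless $z=0$. From $D(t)=\PP(Z\le t<X+Z)-\PP(X+Z\le t<Z)$ we get
\[
\mu D(t)=(\mu-\Fb_I(z))\Fb(t)+\int_z^t\Fb(s)\Fb(t-s)\dd s-\int_0^\infty F(-s)\Fb(t+s)\dd s.
\]
Subtracting $A+B+C$ leaves $\Fb(t)$ times $\mu-\Fb_I(z)+2m-\EE X^-+\int_z^0\Fb=\mu+m-\EE X^-=0$.
\end{proof}

The functions $A$, $B$ and $C$ are integrable on $(0,\infty)$. Define
\[
\cA(t)=\int_t^\infty A(r)\dd r,\qquad \phi(s)=\int_0^\infty(1-e^{-st})\Fb(t)\dd t,\qquad \eta(x)=1-(1+x)e^{-x}.
\]

\begin{lemma}\label{lem:int}
\begin{enumerate}
\item For $s>0$,
\begin{align}
s^2\int_0^\infty te^{-st}\cA(t)\dd t&=\phi(s)\bigl(2s\phi'(s)-\phi(s)\bigr),\label{eq:lap}\\
2s\phi'(s)-\phi(s)&=s\int_0^\infty N(x/s)\frac{\eta(x)}{x^2}\dd x,\label{eq:lapN}
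\end{align}
and $\eta(x)/x^2$ is a probability density on $(0,\infty)$.
\item If $\EE(X^+)^2<\infty$, then $\liminf_{t\to\infty}\cA(t)/\Fb(t)\ge2\int_0^\infty s\Fb(s)\dd s$.
\item We have $\int_t^\infty(B+C)\ge-z^2\Fb(t-|z|)$. If $X$ is long-tailed, then
\[
\liminf_{t\to\infty}\frac1{\Fb(t)}\int_t^\infty(B+C)\ge\frac12\EE(X^-)^2+\int_z^0s\Fb(s)\dd s.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The Laplace transform of $A$ is $\hat A=(m-\phi)^2-2m(m-\phi)=\phi^2-m^2$. By Fubini's theorem, the left side of~\eqref{eq:lap} equals $\int_0^\infty\eta(sr)A(r)\dd r=\hat A(0)-\hat A(s)+s\hat A'(s)$. This proves~\eqref{eq:lap}.

Next, $\eta(x)/x^2$ is the derivative of $-(1-e^{-x})/x$. So it has integral one, and $\int_y^\infty\eta(st)t^{-2}\dd t=(1-e^{-sy})/y$. The right side of~\eqref{eq:lapN} is therefore
\[
\int_0^\infty N(t)\frac{\eta(st)}{t^2}\dd t=\int_0^\infty\Fb(y)\bigl[1-e^{-sy}-2\eta(sy)\bigr]\dd y=2s\phi'(s)-\phi(s).
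\]

(ii) We have
\[
\cA(t)=\iint_{x,y>0}\Fb(x)\Fb(y)\bigl[\one_{\{x+y>t\}}-\one_{\{x>t\}}-\one_{\{y>t\}}\bigr]\dd x\dd y.
\]
The bracket is $1$ if $x,y\le t<x+y$, is $-1$ if $x,y>t$, and is $0$ otherwise. Of the positive part, keep only $\{x<t/2,\ t-x<y\le t\}$ and its mirror image. This gives
\[
\cA(t)\ge2\Fb(t)\int_0^{t/2}x\Fb(x)\dd x-\Fb_I(t)^2.
\]
Finally, $\Fb_I(t)^2=2\int_t^\infty\Fb\,\Fb_I\le2\Fb(t)\int_t^\infty\Fb_I=o(\Fb(t))$.

(iii) Integration gives
\[
\int_t^\infty(B+C)=\int_0^\infty F(-s)\bigl[\Fb_I(t)-\Fb_I(t+s)\bigr]\dd s+\int_z^0\Fb(s)\bigl[\Fb_I(t-s)-\Fb_I(t)\bigr]\dd s.
\]
The first integral is nonnegative, and the second is at most $z^2\Fb(t-|z|)$ in absolute value. If $X$ is long-tailed, then $[\Fb_I(t-s)-\Fb_I(t)]/\Fb(t)\to s$ locally uniformly in $s\in\R$. Now apply Fatou's lemma.
\end{proof}

Without local regularity, $D$ can only be estimated on average. For $\delta\in[0,1]$ write $\av H(t)=\int_0^1H(t+\delta tu)\dd u$, so that $\langle H\rangle_0=H$.

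\begin{lemma}\label{lem:rv}
Assume (H1) with $\alpha\in(1,2)$. There is a continuous function $a$ on $[0,1]$, with $a(0)=2\beta\cos(\pi\alpha)$, for which the following hold as $t\to\infty$.
\begin{enumerate}
\item If $\delta>0$, or if $\delta=0$ and (H2) holds, then $\av{A+C}(t)=(a(\delta)+o(1))\,t\Fb(t)^2$.
\item If $\delta>0$, then $\av B(t)\ge(1+o(1))(1+\delta)^{-\alpha-1}\Fb(t)J(t)$.
\item If (H2) holds and $\rho<\infty$, then $B(t)=\Fb(t)J(t)+o(t\Fb(t)^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\Psi_t(s)=\int_0^1[\Fb(t+\delta tu-s)-\Fb(t+\delta tu)]\dd u$. The uniform convergence theorem gives
\begin{equation}\label{eq:psi}
\frac{\Psi_t(tx)}{\Fb(t)}\to\psi_\delta(x):=\int_0^1\bigl[(1+\delta u-x)^{-\alpha}-(1+\delta u)^{-\alpha}\bigr]\dd u\quad\text{uniformly in }x\le\tfrac12.
\end{equation}
For $\delta>0$ we have the identity
\begin{equation}\label{eq:psi2}
\Psi_t(s)=\frac1{\delta t}\int_0^s\bigl[\Fb(t-r)-\Fb(t+\delta t-r)\bigr]\dd r.
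\end{equation}
Use this, with $\gamma=1$, when $\delta>0$, and use (H2) when $\delta=0$. In both cases, for large $t$,
\begin{equation}\label{eq:hold}
|\Psi_t(s)|\le K\Fb(t)\bigl((1+|s|)/t\bigr)^\gamma,\qquad |s|\le t/2.
\end{equation}
Since $\gamma>\alpha-1$, Karamata's theorem gives, for each $\epsilon>0$,
\begin{equation}\label{eq:small}
\int_0^{\epsilon t}\Fb(s)\bigl((1+s)/t\bigr)^\gamma\dd s\sim\frac{\epsilon^{1+\gamma-\alpha}}{1+\gamma-\alpha}\,t\Fb(t).
\end{equation}

(i) By~\eqref{eq:hold}, $\av C(t)=O(t^{-\gamma}\Fb(t))=o(t\Fb(t)^2)$. For $r\ge t$,
\[
A(r)=2\int_0^{t/2}\Fb(s)\bigl[\Fb(r-s)-\Fb(r)\bigr]\dd s+\int_{t/2}^{r-t/2}\Fb(s)\Fb(r-s)\dd s-2\Fb(r)\Fb_I(t/2).
\]
Average over $r=t+\delta tu$ and divide by $t\Fb(t)^2$. By~\eqref{eq:hold} and~\eqref{eq:small}, the range $s\le\epsilon t$ contributes $O(\epsilon^{1+\gamma-\alpha})$. The rest converges by~\eqref{eq:psi}, uniform convergence and Karamata's theorem. Letting $\epsilon\to0$, we obtain the limit
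\[
a(\delta)=2\int_0^{1/2}\frac{\psi_\delta(x)}{x^\alpha}\dd x+\int_0^1\biggl[\int_{1/2}^{1/2+\delta u}\frac{\mathrm{d}x}{x^\alpha(1+\delta u-x)^\alpha}-\frac{2^\alpha(1+\delta u)^{-\alpha}}{\alpha-1}\biggr]\dd u.
\]
It is continuous in $\delta$, because $0\le\psi_\delta(x)\le Kx$ on $[0,1/2]$. In particular,
\[
a(0)=2\int_0^{1/2}x^{-\alpha}\bigl[(1-x)^{-\alpha}-1\bigr]\dd x-\frac{2^\alpha}{\alpha-1}.
\]
This expression is analytic in $\alpha$ for $\operatorname{Re}\alpha<2$, $\alpha\ne1$. For $\alpha<1$ it equals $\int_0^1[x(1-x)]^{-\alpha}\dd x$. Hence $a(0)=\Gamma(1-\alpha)^2/\Gamma(2-2\alpha)$. An integration by parts gives $\beta=-\Gamma(1-\alpha)\Gamma(2\alpha-1)/\Gamma(\alpha)$. By the reflection formula, $a(0)/\beta=\sin(2\pi\alpha)/\sin(\pi\alpha)=2\cos(\pi\alpha)$.

(ii) We have $\av B(t)=-\int_0^\infty F(-s)\Psi_t(-s)\dd s$. The ratio $\Psi_t(-tx)/(\Fb(t)\psi_\delta(-x))$ tends to one uniformly in $x>0$. For $x\ge1$ this follows from~\eqref{eq:psi}. For $x\le1$ it follows from~\eqref{eq:psi2}, whose integrand divided by $\Fb(t)$ converges uniformly to a function bounded away from zero. Finally, concavity of $k$ gives
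\[
-\psi_\delta(-x)=\int_0^1(1+\delta u)^{-\alpha}k\Bigl(\frac{x}{1+\delta u}\Bigr)\dd u\ge(1+\delta)^{-\alpha-1}k(x).
\]

(iii) Since $J(t)\ge k(1/2)(t/2)F(-t)$ and $\rho<\infty$, we have $F(-s)\le K\Fb(s)$ for all $s\ge0$. With $\delta=0$,
\[
B(t)-\Fb(t)J(t)=-\int_0^\infty F(-s)\bigl[\Psi_t(-s)+\Fb(t)k(s/t)\bigr]\dd s.
\]
By~\eqref{eq:hold} and~\eqref{eq:small}, the range $s\le\epsilon t$ contributes $O(\epsilon^{1+\gamma-\alpha})\,t\Fb(t)^2$. On the remaining range the bracket is uniformly $o(\Fb(t))$ by~\eqref{eq:psi}, and $\int_{\epsilon t}^\infty F(-s)\dd s=O(t\Fb(t))$.
\end{proof}

At $\alpha=3/2$ we have $a(0)=0$, and the next term is needed. Assume (H4). Being positive and slowly varying, $L$ is eventually either concave and nondecreasing, or convex and nonincreasing. In both cases its right derivative $L'$ has constant sign and $|L'|$ is nonincreasing on some $[t_0,\infty)$. Moreover $t|L'(t)|\le2|L(t)-L(t/2)|=o(L(t))$. So $X$ has a density asymptotic to $3\Fb(t)/(2t)$ on a half-line. Also $N$ is eventually monotone, so $N(t)\to\nu$.

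The function $\omega$ is positive and locally integrable, and $\omega(x)\sim3\sqrt x$ as $x\to0$. Put
\[
M_*(t)=2\sqrt t\int_0^\infty\omega(x)\,\bigl|L'(\max\{tx,t_0\})\bigr|\dd x.
\]
Then $M(t)=\pm M_*(t)+O(1/t)$, where the sign is that of $L'$.

\begin{lemma}\label{lem:crit}
Assume (H1) with $\alpha=3/2$, and (H4). Then $tM(t)\to-3\nu$ and
\[
\frac{\mu D(t)}{\Fb(t)}=(1+o(1))J(t)-(1+o(1))M(t)+\frac3{2t}\int_z^0s\Fb(s)\dd s+o(1/t).
\]
\end{lemma}

\begin{proof}
The density asymptotics give the third term from $C$. Together with uniform convergence, they also give $\Fb(t)-\Fb(t+s)\sim\Fb(t)k(s/t)$ uniformly in $s>0$. Hence $B\sim\Fb J$.

Substituting $s=tu$ in~\eqref{eq:A} gives $A(t)=2t^{-2}[L(t)I(t)+R(t)]$, where
\begin{align*}
I(t)&=\int_0^{1/2}\frac{(1-u)^{-3/2}-1}{u^{3/2}}L(tu)\dd u+\int_0^{1/2}\frac{L(t-tu)-L(t)}{[u(1-u)]^{3/2}}\dd u-\int_{1/2}^\infty\frac{L(tu)}{u^{3/2}}\dd u,\\
R(t)&=\int_0^{1/2}\frac{[L(tu)-L(t)]\,[L(t-tu)-L(t)]}{[u(1-u)]^{3/2}}\dd u.
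\end{align*}
The expression $I$ is linear in $L$. The function $2(2u-1)/\sqrt{u(1-u)}$ is a primitive of $[u(1-u)]^{-3/2}$. Using it in the three cases $x<1/2$, $1/2<x<1$ and $x>1$, we find that replacing $L$ by $\one_{[tx,\infty)}$ turns $I(t)$ into $-\omega(x)$. Since $L(0)=0$, Fubini's theorem gives $I(t)=-\int\omega(y/t)\dd L(y)$. Thus $2t^{-2}L(t)I(t)=-\Fb(t)M(t)$.

For the remainder, we have $|L(t-tu)-L(t)|\le tu|L'(t/2)|$ for $u\le1/2$. Potter's bounds and local boundedness of $L$ give $\int_0^{1/2}u^{-1/2}|L(tu)-L(t)|\dd u=o(L(t))$. Therefore
\[
t^{-2}R(t)=o\bigl(\Fb(t)\sqrt t\,|L'(t/2)|\bigr)=o\bigl(\Fb(t)M_*(t)\bigr).
\]
As $M_*(t)\le|M(t)|+O(1/t)$, this proves the expansion.

It remains to consider
\[
tM(t)=\int\frac{2\omega(y/t)}{\sqrt{y/t}}\sqrt y\dd L(y),
\]
where the fraction tends to $6$ for each $y$, and $6\int\sqrt y\dd L(y)=-3\nu$. If $\nu$ is infinite, apply Fatou's lemma on $(t_0,\infty)$. If $\nu$ is finite, dominated convergence applies on $y\le t/2$. In that case monotonicity of $|L'|$ gives $L'(y)=o(y^{-3/2})$, so the range $y>t/2$ contributes $o(1)\int_{1/2}^\infty\omega(x)x^{-3/2}\dd x=o(1)$.
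\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:light}]
(i) Suppose that the measure is not unbounded. Proposition~\ref{pr:red}(ii) and Lemmas~\ref{lem:dec} and~\ref{lem:int}(iii) give $\cA(t)\le K\Fb(t/2)$ for large $t$. Since $\cA$ is bounded and $\Fb>0$, we may enlarge $K$ so that this holds for all $t\ge0$. By~\eqref{eq:lap} and concavity of $\phi$,
\[
\phi(s)\bigl(2s\phi'(s)-\phi(s)\bigr)\le4Ks^2\phi'(2s)\le4Ks^2\phi'(s)\le4Ks\,\phi(s).
\]
Hence
\[
\frac{\mathrm{d}}{\mathrm{d}s}\frac{\phi(s)}{\sqrt s}=\frac{2s\phi'(s)-\phi(s)}{2s^{3/2}}\le\frac{2K}{\sqrt s}.
\]
The hypothesis $\Fb(t)=o(t^{-3/2})$ gives $\phi(s)\le\int_0^\infty\min\{1,st\}\Fb(t)\dd t=o(\sqrt s)$ as $s\to0$. Integrating from $0$, we obtain $\phi(s)\le4Ks$. But $\phi(s)/s$ increases to $\EE(X^+)^2/2=\infty$ as $s\downarrow0$, a contradiction.

(ii) By (i) we may assume that $\EE(X^+)^2<\infty$. Lemma~\ref{lem:int}(ii),(iii) and~\eqref{eq:kappa} give
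\[
\liminf_{t\to\infty}\frac\mu{\Fb(t)}\int_t^\infty D\ge\frac\kappa2.
\]
If the measure is not unbounded, Proposition~\ref{pr:red} shows that the left side is finite, and that it is nonpositive when $X$ is nonarithmetic.

(iii) Here $\EE X^2<\infty$. By (H3), $X$ is long-tailed and $[\Fb(t-s)-\Fb(t)]/(q(t)\Fb(t))\to s$ for each $s\in\R$. Since $\sup_{r\ge t/2}q(r)=O(q(t))$, summing over unit intervals gives
\[
\PP(r<X\le r+s)\le K(1+s)q(t)\Fb(r)\qquad(r\ge t/2,\ s\ge0)
\]
for large $t$. With the integrability condition in (H3), this justifies dominated convergence in $B$, in $C$ and in the integral in~\eqref{eq:A}. The last term of~\eqref{eq:A} is $o(\Fb(t)/t)=o(q(t)\Fb(t))$. By~\eqref{eq:kappa}, $\mu D(t)/(q(t)\Fb(t))\to\kappa/2<0$, and Proposition~\ref{pr:red}(i) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rho}]
(i) For small $\delta>0$, Lemma~\ref{lem:rv} gives
\[
\limsup_{t\to\infty}\frac{\mu\av D(t)}{t\Fb(t)^2}\ge a(\delta)+(1+\delta)^{-\alpha-1}\beta\rho>0.
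\]
If the measure were not unbounded, Proposition~\ref{pr:red}(ii) would give $\av D(t)\le K\Fb(t)/(\delta t)$. This bound is $o(t\Fb(t)^2)$ because $\alpha<2$, a contradiction.

(ii) Lemma~\ref{lem:rv} with $\delta=0$ gives $\limsup_{t\to\infty}\mu D(t)/(t\Fb(t)^2)=\beta(\rho+2\cos(\pi\alpha))<0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:crit}]
(i) Here $\nu>-\infty$, so $N$ is bounded below. By~\eqref{eq:lapN} and Fatou's lemma,
\[
\liminf_{s\to0}\frac{2s\phi'(s)-\phi(s)}s\ge\nu.
\]
The function $\phi'(s)=\int_0^\infty te^{-st}\Fb(t)\dd t$ is regularly varying at $0$ with index $-1/2$. So $\phi'(s)\to\infty$ and $\phi(s)\sim2s\phi'(s)$.

Suppose that $\cA(t)\le\theta\Fb(t)$ for some real $\theta$ and all large $t$. Then~\eqref{eq:lap} gives
\[
\frac{\phi(s)}{s\phi'(s)}\cdot\frac{2s\phi'(s)-\phi(s)}s\le\theta+o(1),
\]
and hence $2\nu\le\theta$. This shows that $\limsup_{t\to\infty}\cA(t)/\Fb(t)\ge2\nu$. With Lemma~\ref{lem:int}(iii),
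\[
\limsup_{t\to\infty}\frac\mu{\Fb(t)}\int_t^\infty D\ge\frac{\kappa^*}2.
\]
The claim now follows from Proposition~\ref{pr:red}(ii),(iii).

(ii) As $t$ grows, $tk(s/t)$ increases to $3s/2$. So $tJ(t)$ increases to $\frac34\EE(X^-)^2$. Lemma~\ref{lem:crit} then gives $t\mu D(t)/\Fb(t)\to\frac34\kappa^*<0$.

(iii) Now $tM(t)\to\infty$ and $M\sim M_*$, so $\mu D/\Fb=(1+o(1))J-(1+o(1))M_*$. If $\limsup J/M<1$, then $D$ is eventually negative. If $\limsup J/M>1$, choose $\epsilon>0$ and $t_j\to\infty$ with $J(t_j)\ge(1+\epsilon)M_*(t_j)$. Since $tJ(t)$ is nondecreasing and $M_*(t)/\sqrt t$ is nonincreasing,
\[
J(t)/M_*(t)\ge(1+\epsilon)(t_j/t)^{3/2}\qquad\text{for }t\ge t_j.
\]
For any fixed $\ell$ and all large $j$, we therefore have $D>0$ on $[t_j,t_j+2\ell]$. By Proposition~\ref{pr:red}(ii), the measure is unbounded.
\end{proof}

\appendix

\section{Proof of Proposition~\ref{pr:red}}\label{app:red}

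Part (i) follows from~\eqref{eq:LR} on taking $c$ so large that $D<0$ on $[c,\infty)$. For the other parts, fix $b$ and $c$ for which $\Lambda$ is essentially bounded.

\paragraph{Step 1: confined paths.}
The function $\lambda$ is locally bounded and locally Riemann integrable. It is lower semicontinuous on $(z,\infty)$, because $\PP(X+Z>\cdot)$ is nonincreasing and right-continuous while $\Gb$ is continuous there.

Call $t>\max\{c,z\}$ \emph{reachable} if $b+c-t$ is a finite sum of nonzero points of the support of $X$. Taking the negative summands first, we obtain a route for $T_n$ from $b+c$ to $t$ whose points after the start all exceed $c$.

Choose $x_-,x_+>0$ with $-x_-$ and $x_+$ in the support, and put $\ell=x_-+x_+$. From a reachable point $t$, continue the route by $u_0=t$ and
\[
u_{i+1}=\begin{cases}u_i+x_-,&\text{if }u_i+x_-<t+\ell,\\ u_i-x_+,&\text{otherwise.}\end{cases}
\]
This is the rotation by $x_-$ of the circle $[t,t+\ell)$. For any $n$, there is positive probability that the walk stays as close as we wish to the route up to $u_n$ and then crosses the barrier in one step. By~\eqref{eq:LR}, local boundedness and lower semicontinuity,
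\begin{equation}\label{eq:orbit}
\sup_n\sum_{i=0}^n\lambda(u_i)<\infty.
\end{equation}
A positive lower semicontinuous function on $[t,t+\ell]$ has a positive minimum. So~\eqref{eq:orbit} shows that $\lambda$, and hence $D$, takes a nonpositive value in that interval. The points $b+c+jx_-$ are reachable for all large integers $j$. Hence, for all large $t$, $D$ takes a nonpositive value in $[t,t+2\ell]$.

\paragraph{Step 2: total variation.}
Let $t$ be large, and pick $t'\in[t-2\ell,t]$ with $D(t')\le0$. Then
\[
D(t)\le\PP(X+Z>t')-\Gb(t)\le\Gb(t')-\Gb(t)\le2\ell\,\Fb(t-2\ell)/\mu.
\]
Now write $D(r)=\EE[\Gb(r-X)-\Gb(r)]$. The function $\Gb$ is convex on $[z,\infty)$. So for $x\le t-z$, the map $r\mapsto\Gb(r-x)-\Gb(r)$ is monotone on $[t,\infty)$ and tends to zero. For any other $x$, its total variation is at most $2$. The total variation $v(t)$ of $D$ on $[t,\infty)$ therefore satisfies
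\begin{align*}
v(t)&\le\EE\bigl|\Gb(t-X)-\Gb(t)\bigr|+2\Fb(t-z)\\
&\le D(t)+2\,\EE X^-\,\Fb(t)/\mu+2\Fb(t-z)\le K\Fb(t-d),
\end{align*}
where $d=2\ell+|z|$. On each interval of length $2\ell$ in $[t,\infty)$, Step~1 shows that $D^+$ is at most the variation of $D$ on that interval. Summing gives $\int_t^\infty D^+\le2\ell\,v(t)$, which proves (ii).

\paragraph{Step 3: nonarithmetic steps.}
If $x$ and $y$ have opposite signs, then $-x$ is a limit of nonnegative integer combinations of $x$ and $y$. So the closed additive semigroup generated by the support of $X$ is a group. As $X$ is nonarithmetic, this group is $\R$. The reachable points are thus dense in a half-line. We claim that
\begin{equation}\label{eq:window}
\int_t^{t+\ell}\lambda(r)\dd r\le0\qquad\text{for all large }t.
\end{equation}
If $x_-/\ell$ is irrational, this follows from~\eqref{eq:orbit} and equidistribution when $t$ is reachable, and then for all large $t$ by continuity. If $x_-/\ell$ is rational with denominator $n$ in lowest terms, then~\eqref{eq:orbit} gives $\sum_{j<n}\lambda(t+j\ell/n)\le0$ for reachable $t$. By lower semicontinuity this holds for all large $t$. Integrating over an interval of length $\ell/n$ gives~\eqref{eq:window}.

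Since $X$ is long-tailed, $\Fb(t)=o(\Gb(t))$ and $\Gb(t+\ell)\sim\Gb(t)$. Also $|D(t)|\le v(t)=O(\Fb(t))$, so $D/\Gb\to0$. Consequently $\Gb(t)\lambda(r)=(1+o(1))D(r)$, uniformly in $r\in[t,t+\ell]$. For any $\epsilon>0$ and all large $t$, \eqref{eq:window} therefore gives $\int_t^{t+\ell}D\le\epsilon\int_t^{t+\ell}|D|$. Sum over consecutive intervals and use $|D|=2D^+-D$ to get
\[
(1+\epsilon)\int_t^\infty D\le2\epsilon\int_t^\infty D^+\le K\epsilon\,\Fb(t),
\]
with $K$ independent of $\epsilon$. This proves (iii). \qed

\section{Proofs of Propositions~\ref{pr:sharp}--\ref{pr:fix}}\label{app:rest}

\begin{proof}[Proof of Proposition~\ref{pr:sharp}]
Let $t_j=4^j$. For all large $j$, replace the values of $X$ in $(t_j,t_j+t_j^{1-\gamma}]$ by $t_j$, and call the result $\tilde X$. Its mean is negative, its left tail is unchanged, and
\[
\Fb(t+t^{1-\gamma})\le\PP(\tilde X>t)\le\Fb(t).
\]
So the right tails are asymptotically equal. For $1\le s\le t$ and large $t$,
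\[
\PP(t<\tilde X\le t+s)\le\PP\bigl(t<X\le t+s+(2t)^{1-\gamma}\bigr)\le K(s/t)^\gamma\Fb(t).
\]
The atom of $\tilde X$ at $t_j$ has mass $p_j\sim\alpha t_j^{-\gamma}\Fb(t_j)$.

From now on all notation refers to $\tilde X$. Fix $y>|z|$ and let $t\in[t_j+|z|,t_j+y]$. For large $j$ there is no mass in $(t-|z|,t+|z|]$, so $C(t)=0$. Also $B(t)\ge0$, and~\eqref{eq:A} gives
\[
A(t)\ge2p_j\int_y^{t/2}\Fb(s)\dd s-O\bigl(t_j\Fb(t_j)^2\bigr).
\]
Since $\gamma<\alpha-1$, the last term is $o(p_j)$. Thus $D>0$ on arbitrarily long intervals arbitrarily far out. By Proposition~\ref{pr:red}(ii), the measure is unbounded.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:hit}]
Dominated convergence in~\eqref{eq:A}, $B$ and $C$ gives $D=o(\Fb)$, as in~\cite[Proposition~3]{BG}. Hence $\lambda(t)=o(1/t)$. We have $\QQ^{b,c}(\tau_b>n)=\EE Y_{b,n}$, where
\[
Y_{b,n}=\one_{\{\tau_b>n\}}\frac{\Gb(T_n)}{\Gb(T_0)}\exp\Bigl(-\sum_{i<n}\lambda(T_i)\Bigr).
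\]
The event $\{\tau_b=\infty\}$ has positive $\PP$-probability. On it, $T_n\sim\mu n$ a.s., and so $Y_{b,n}=n^{1-\alpha+o(1)}$. If $\alpha<2$, the sum over $n$ diverges there, which proves the first claim.

Let $\alpha=2$ and $x>0$. Since $\sup_nS_n<\infty$ and $S_n/n\to-\mu$, we have $Y_{b,\lfloor bx\rfloor}\to(1+\mu x)^{-1}$ a.s.\ as $b\to\infty$. Apply Fatou's lemma to $b^{-1}\EE^{\QQ^{b,c}}\tau_b=\int_0^\infty\EE Y_{b,\lfloor bx\rfloor}\dd x$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:fix}]
By~\eqref{eq:DW}, $\EE V_1(t-X)\le V_1(t)$ for $t\ge0$. The same inequality holds for $W(\cdot-r_2)$ when $t\ge r_1+r_2$. For $t\le r_1+r_2$, the choice of $r_2$ gives $V(t)=V_1(t)$. Hence $\EE V(t-X)\le V(t)$ for all $t\ge0$, and the kernel has mass at most one.

Since $V=1$ on $(-\infty,0)$, the weights along a crossing path telescope to $1/V(b)$. The output is therefore exact, and crossing has probability $\PP(\tau_b<\infty)/V(b)$. Now $V(b)\sim\Fb_I(b)/((1-\epsilon)\mu)$. For $F\in\mathcal S^*$, the Pakes--Veraverbeke theorem gives $\PP(\tau_b<\infty)\sim\Fb_I(b)/\mu$; see~\cite{DW}. So the crossing probability tends to $1-\epsilon$.

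Finally, the chain is still running after $n$ steps with probability $\EE[V(b-S_n);\tau_b>n]/V(b)$. This tends to zero because $S_n\to-\infty$.
\end{proof}

\end{document}
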